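# Finding disjoint cliques and cycles below the degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Hajnal–Szemerédi and Corrádi–Hajnal give the minimum degree that forces $m$ disjoint copies of $K_r$, or $k$ disjoint cycles, in an $n$-vertex graph. We show that both packing problems are fixed-parameter tractable in the amount $c$ by which the minimum degree falls short of the threshold. For fixed $r$ and arbitrary $m$, our algorithm for cliques takes time $2^{O(c)}n^{O(1)}$. This answers a question of Gan, Han and Hu. For cycles we obtain the same running time when $k\ge 4c$, and $2^{O(c\log^2c)}n^{O(1)}$ in general. Both algorithms need only an Ore-type condition. If the degree condition holds only in a subgraph, then cycle packing remains polynomial for each fixed $c$, but becomes W[1]-hard.

## 1. Introduction

Packing vertex-disjoint triangles and packing vertex-disjoint cycles are among the basic NP-complete problems on graphs. For each of them, a classical theorem guarantees a solution once the minimum degree is large enough. This paper concerns the complexity of these problems on graphs that narrowly miss the guarantee. Throughout, *disjoint* means vertex-disjoint, and all algorithms are deterministic.

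### 1.1. Packings under degree conditions

A *$K_r$-tiling* is a family of disjoint $r$-cliques. It is a *$K_r$-factor* if it covers every vertex. We write $\sigma_2(G)$ for the minimum of $d(u)+d(v)$ over distinct non-adjacent vertices $u,v$, with $\sigma_2(G)=\infty$ if $G$ is complete. Thus $\sigma_2(G)\ge2\delta(G)$.

Corrádi and Hajnal [3] proved that a graph with $n\ge3k$ vertices and $\delta(G)\ge2k$ has $k$ disjoint cycles. Enomoto [7] and Wang [25] showed that $\sigma_2(G)\ge4k-1$ suffices. The Hajnal–Szemerédi theorem [11] implies that a graph with $n\ge rm$ vertices has a $K_r$-tiling of size $m$ if its minimum degree is at least
$$\delta_r(n,m):=\frac{(r-2)n+m}{r-1}.$$
An Ore-type version is due to Kierstead and Kostochka [15].

The extremal examples are simple. Every cycle of $K_{2k-1,n-2k+1}$ has at least two vertices in the first class. If $m-1$ universal vertices are added to a balanced complete $(r-1)$-partite graph, then every $r$-clique contains one of them.

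### 1.2. Algorithms

In 1963 Dirac [4] asked which $(2k-1)$-connected graphs fail to have $k$ disjoint cycles. For simple graphs, Kierstead, Kostochka and Yeager [17] answered this under the weaker assumption $\delta(G)\ge2k-1$. Kierstead, Kostochka, Molla and Yager [16] gave a polynomial-time test for multigraphs whose underlying simple graph has $\sigma_2\ge4k-3$. These results describe the exceptional graphs explicitly. We know of no earlier polynomial-time algorithm for minimum degree $2k-2$ when $k$ is part of the input.

For several other theorems, the distance $c$ from the threshold is known to be a tractable parameter. This was shown for Hamilton cycles by Jansen, Kozma and Nederlof [14], for long cycles by Fomin, Golovach, Sagunov and Simonov [8], and for hypergraph matchings by Han and Keevash [13].

Gan, Han and Hu [9] posed the question for minimum degree theorems in general, and solved it for $K_r$-factors. They asked for the corresponding result for $K_r$-tilings of arbitrary size. As they point out, their reduction to factors does not give this, since it also requires the remaining vertices to be tiled by copies of $K_{r-1}$. Table 1 summarises the position for fixed $r$.

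| Reference | Packing | Hypothesis | Running time |
|---|---|---|---|
| [9] | $K_r$-factor | $\delta\ge(1-1/r)n-c$ | $2^{c^{O(1)}}n^{O(1)}$; $2^{O(c)}n^{O(1)}$ if $r=3$ |
| [2] | $K_r$-factor | $\sigma_2\ge2(1-1/r)n-2$ | polynomial |
| Theorem 1.1 | $m$ copies of $K_r$ | $\sigma_2\ge2\delta_r(n,m)-2c$ | $2^{O(c)}n^{O(1)}$ |
| [20] | $k$ cycles | none | $2^{O(k\log^2k/\log\log k)}n$ |
| [16] | $k$ cycles | $\sigma_2\ge4k-3$ | polynomial |
| Theorem 1.2 | $k$ cycles | $\sigma_2\ge4k-2c$ | $2^{O(c\log^2c)}n^{O(1)}$; $2^{O(c)}n^{O(1)}$ if $k\ge4c$ |

*Table 1. Algorithms for packing cliques and cycles.*

### Main results

Our first theorem settles the tiling problem of [9]. Here and below, $c$ is a positive integer and implicit constants depend only on $r$.

**Theorem 1.1.** *Fix $r\ge3$. Given $m,c$ and an $n$-vertex graph $G$ with $\sigma_2(G)\ge2\delta_r(n,m)-2c$, in time $2^{O(c)}n^{O(1)}$ we can find a $K_r$-tiling of size $m$ or determine that there is none.*

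In particular, this applies when $\delta(G)\ge\delta_r(n,m)-c$.

For cycles we also allow exceptional vertices, loops and parallel edges. A loop or a pair of parallel edges counts as a cycle, and we may assume that multiplicities are at most two.

**Theorem 1.2.** *Let $G$ be a multigraph on $n\ge3k$ vertices. Suppose we are given a set $Z$ of at most $c$ vertices such that the underlying simple graph $H$ of $G-Z$ has $\sigma_2(H)\ge4k-2c$. Then in time $2^{O(c\log^2c)}n^{O(1)}$ we can find $k$ disjoint cycles in $G$ or determine that there are none. If $k\ge4c$, then time $2^{O(c)}n^{O(1)}$ suffices.*

For simple graphs the assumption $n\ge3k$ is no restriction. Hence cycle packing is fixed-parameter tractable above half the minimum degree. There is no upper bound on $n$ in terms of $k$, so $G$ need not be dense.

A subgraph satisfying the Corrádi–Hajnal hypothesis already guarantees $k$ disjoint cycles. One may therefore ask whether the bound on $|Z|$ is needed.

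**Theorem 1.3.** *Suppose we are given an $n$-vertex multigraph $G$ and a simple subgraph $H$ with $|V(H)|\ge3k-c$ and $\sigma_2(H)\ge4k-2c$. Then we can decide whether $G$ has $k$ disjoint cycles in time $f(c)n^{O(c)}$, for some function $f$. The problem is W[1]-hard with parameter $c$, even if $G$ is simple and $\delta(H)\ge2k-c$.*

All three algorithms come from one packing problem. Call an $n$-vertex graph $H$ *$(r,c)$-dense* if $\sigma_2(H)\ge2(1-1/r)n-2c$.

> **Packing Over a Dense Graph** (parameter $c$)
>
> **Input:** An $(r,c)$-dense graph $H$ on $n$ vertices, a set $V\supseteq V(H)$, and a family of non-empty subsets of $V$, called *tiles*. Each tile $T$ has at most $r$ elements in $V(H)$ and has a value $w(T)\in\{1,\dots,r\}$. All $r$-cliques of $H$ are tiles, with a common value $a$. We are also given a positive integer $\tau$ with $|\tau-an/r|\le c$.
>
> **Task:** Find a *packing*, that is, a family of disjoint tiles, of total value at least $\tau$, or determine that there is none.

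The tiles other than the cliques of $H$ are arbitrary.

**Theorem 1.4.** *For fixed $r\ge3$, instances of Packing Over a Dense Graph with $|V\setminus V(H)|\le c$ can be solved in time $2^{O(c)}n^{O(1)}$.*

The result for cliques follows quickly. The auxiliary graph below is also used in [9]; the difference is that its new vertices may now be tiles on their own.

*Proof of Theorem 1.1 assuming Theorem 1.4.* We may assume $1\le m\le n/r$. Put
$$\kappa=\frac{n-m}{r-1},\qquad m'=\left\lfloor\frac{n-rm}{r-1}\right\rfloor,\qquad n'=n+m'.$$
Both $m+m'$ and $n'/r$ lie in $(\kappa-1,\kappa]$. Form $H$ by joining an independent set $A$ of $m'$ new vertices to all of $G$.

Two non-adjacent vertices of $G$ have degree sum at least $2n'-2\kappa-2c$ in $H$. Two vertices of $A$ have degree sum $2n'-2m'\ge2n'-2\kappa$. So $H$ is $(r,c+1)$-dense.

Take as tiles the $r$-cliques of $H$ and the singletons in $A$, all with value $1$, and let $\tau=m+m'$. At most $m'$ tiles of a packing meet $A$, so a packing of value at least $\tau$ contains $m$ cliques of $G$. Conversely, $m$ disjoint $r$-cliques of $G$ together with the singletons have value $\tau$. ∎

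## 2. Preliminaries

This section outlines the proof of Theorem 1.4 and introduces its tools.

### 2.1. Factors versus independent sets

We first show that an $(r,c)$-dense graph of order divisible by $r$ has a $K_r$-factor or an independent set of size $n/r-O(c)$, and that one of these can be found in polynomial time. As in the hypergraph matching algorithm of Han and Keevash [13], we work with whichever large independent set is returned, and use colour coding [1] for the few tiles that cannot be chosen greedily.

Our algorithm keeps a list of the obstructions met so far. It searches for $O(c)$ tiles that deal with all of them, and then tries to cover the remaining vertices by cliques. If this fails, it finds a new obstruction. There are at most $r$ failures.

We count each vertex as one of its own non-neighbours and write $\bar d(v)=n-d(v)$. Thus $H$ is $(r,c)$-dense if and only if
$$\bar d(u)+\bar d(v)\le 2n/r+2c\tag{1}$$
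for all distinct non-adjacent $u,v$. Deleting $t$ vertices from such a graph leaves an $(r,c+t)$-dense graph.

Call $v$ *high* if $\bar d(v)\le n/r+c$, and *low* otherwise. By (1), the low vertices form a clique. A vertex is *complete* to a set if it is adjacent to all its members.

### 2.2. Frames and balanced sets

The obstructions are recorded in a partition, similar to the partition into sparse sets in [9].

**Definition 2.1.** Let $H$ be $(r,c)$-dense and let $b\ge c$ be an integer. A *$b$-frame* is a partition $(X,A_1,\dots,A_q,B)$ of $V(H)$, with $0\le q\le r-1$, such that:

- **(F1)** $|X|\le b$, and each $A_i$ is an independent set of at least $n/r-b$ high vertices;
- **(F2)** for each $i$, every vertex outside $X\cup A_i$ has at most $n/(4r^2)$ non-neighbours in $A_i$.

If $q=r-2$, the frame may also be *split*. This means that it comes with a partition $B=B_1\cup B_2$ such that:

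- **(F3)** for $j=1,2$, every vertex of $B_j$ has at most $b$ non-neighbours in $B_j$.

An unsplit frame has *rank* $q$, and for it we put $B_1=\emptyset$. A split frame has rank $r-1$ if $B_1\ne\emptyset$, and rank $r$ otherwise.

A $b$-frame is also a $b'$-frame for every $b'\ge b$. By (F1), we have $|A_i|\le n/r+c$, and each vertex of $A_i$ has at most $2b$ non-neighbours outside $A_i$.

**Definition 2.2.** A set $U\subseteq V(H)\setminus X$ is *balanced* if $r$ divides $|U|$, each $|U\cap A_i|$ equals $|U|/r$, and $|U\cap B_1|$ is even.

### 2.3. Short subsums

We use the Steinitz lemma in the form of Grinberg and Sevast'yanov [10]. It states that vectors in $\mathbb R^d$ of norm at most $M$ and sum zero can be ordered so that every partial sum has norm at most $dM$. The following application is in the manner of Eisenbrand and Weismantel [6].

**Lemma 2.3.** *Let $\Gamma$ be a finite abelian group and let $M,\beta$ be positive integers. Consider a finite family of pairs $(\phi_i,\psi_i)\in\mathbb Z^d\times\Gamma$ with all $\|\phi_i\|_\infty\le M$ and $\|\sum_i\phi_i\|_\infty\le\beta$. Then some subfamily of at most $(\beta+1)(2dM+1)^d|\Gamma|$ pairs has the same sum.*

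*Proof.* Take a smallest subfamily with the same sum. None of its non-empty subfamilies sums to zero. Write $-\sum\phi_i$ as a sum of $\beta$ vectors in $\{-1,0,1\}^d$. Order these extra vectors together with the remaining $\phi_i$ by the Steinitz lemma.

The extra vectors cut the sequence into at most $\beta+1$ runs. Within one run, the partial sums in $\mathbb Z^d\times\Gamma$ are distinct. Hence each run has at most $(2dM+1)^d|\Gamma|$ terms. ∎

## 3. The algorithm

Here we prove Theorem 1.4 from two results. The first treats the non-extremal case and is proved in Section 4.

**Theorem 3.1.** *For each $r\ge3$ there is $C_0$ with the following property. Given an $(r,c)$-dense graph on $n$ vertices with $r\mid n$, in polynomial time we can find a $K_r$-factor or an independent set of size at least $n/r-C_0c$.*

The second extends this to arbitrary frames and is proved in Section 5.

**Theorem 3.2.** *For each $r\ge3$ there is an integer $C_1$ with the following property. Suppose we are given an $(r,c)$-dense graph $H$ on $n\ge C_1b$ vertices, a $b$-frame, and a balanced set $U$ with $|U|\ge n-b$. Then in polynomial time we can find a $K_r$-factor of $H[U]$ or a $C_1b$-frame of larger rank.*

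Fix an instance of Packing Over a Dense Graph, and let $C_2=C_2(r)$ be a large integer. A *starter* for a $b$-frame is a pair $(\mathcal Q,U)$, where $U$ is balanced, $|U|\ge n-C_2b$, and $\mathcal Q$ is a packing disjoint from $U$ with
$$w(\mathcal Q)+a|U|/r\ge\tau.$$
A starter and a $K_r$-factor of $H[U]$ together solve the instance. The next lemma gives a converse. It plays the part of the slack lemma of [9], with a linear bound.

**Lemma 3.3.** *If there is a packing of value at least $\tau$, then every $b$-frame has a starter.*

*Proof.* Take a minimal such packing; its value is less than $\tau+r$. For each uncovered vertex of $H$ add a singleton of value $0$, called a *blank*. Let $\mathcal P$ be the resulting family. For $T\in\mathcal P$, write $t=|T\cap V(H)|$ and define
$$\phi(T)=\big(|T\cap X|,\ r|T\cap A_1|-t,\ \dots,\ r|T\cap A_q|-t,\ rw(T)-at\big),$$
$$\psi(T)=(t,\ |T\cap B_1|)\in\mathbb Z_r\times\mathbb Z_2.$$
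Then $\|\phi(T)\|_\infty\le r^2$. The coordinates of $\sum_T\phi(T)$ are $|X|$, the numbers $r|A_i|-n$, and $rw(\mathcal P)-an$. All have absolute value $O(b)$.

By Lemma 2.3, some $\mathcal P'\subseteq\mathcal P$ of size $O(b)$ has the same sums of $\phi$ and $\psi$. Let $\mathcal Q$ consist of the tiles in $\mathcal P'$, and let $U$ be the set of vertices of $H$ not covered by $\mathcal P'$. Then $|U|\ge n-C_2b$.

Both $\phi$ and $\psi$ sum to zero over $\mathcal P\setminus\mathcal P'$. This says exactly that $U$ is balanced and $w(\mathcal P\setminus\mathcal P')=a|U|/r$. ∎

**Lemma 3.4.** *If $|V\setminus V(H)|\le c$, then in time $2^{O(b)}n^{O(1)}$ we can find a starter for a given $b$-frame or determine that there is none.*

*Proof.* Represent a starter by its tiles, together with a blank for each other vertex of $V(H)\setminus U$. This family covers at most $\ell=C_2b+c$ elements. Whether a disjoint family of tiles and blanks represents a starter depends only on its *profile*: its value and the numbers of vertices it covers in $X,A_1,\dots,A_q,B,B_1$. There are $(n+c)^{O(1)}$ profiles and at most $2^c(n+1)^r$ tiles.

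By [1, 21], in time $2^{O(\ell)}|V|^{O(1)}$ we can construct a family of maps $V\to[\ell]$ such that every set of at most $\ell$ elements is coloured injectively by one of them. Fix one map. For each $J\subseteq[\ell]$, compute the profiles of the families that use every colour in $J$ exactly once and no other colour, storing one family per profile. This is a dynamic program that adds one tile or blank at a time.

Every family so found is disjoint. If a starter exists, its profile is found for some map. ∎

We can now state the algorithm. Put $C_3=(C_1C_2)^{r+1}$.

> **Procedure Pack**
>
> 1. If $n<C_3c$, solve the instance by dynamic programming over the subsets of $V$, and halt.
> 2. Set $b=c$ and take the frame with $q=0$, $X=\emptyset$ and $B=V(H)$.
> 3. Search for a starter $(\mathcal Q,U)$. If there is none, answer "no" and halt.
> 4. Apply Theorem 3.2 to $U$, with $C_2b$ in place of $b$. If it returns a factor, output this factor together with $\mathcal Q$, and halt.
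> 5. Otherwise adopt the new frame, replace $b$ by $C_1C_2b$, and return to Step 3.

*Proof of Theorem 1.4.* The rank starts at $0$, increases in every round, and never exceeds $r$. So there are at most $r+1$ rounds, and always $b\le(C_1C_2)^rc$. In particular $n\ge C_1C_2b$, as Step 4 requires.

A negative answer is correct by Lemma 3.3. An output in Step 4 has value at least $\tau$ by the definition of a starter. If Step 1 applies then $|V|=O(c)$, so it takes time $2^{O(c)}$. Step 3 takes time $2^{O(c)}n^{O(1)}$ by Lemma 3.4, and the other steps are polynomial. ∎

Note that the bound on $|V\setminus V(H)|$ was used only for the running times of Steps 1 and 3.

## 4. The non-extremal case

We now prove Theorem 3.1. Let $H$ be $(r,c)$-dense on $n$ vertices, where $r\ge3$. An independent set is *large* if it has size at least $n/r-O(c)$.

### 4.1. An almost perfect tiling

**Lemma 4.1.** *Let $2\le j\le r$, and let $S\subseteq V(H)$ have size at least $(j-1)n/r-b$. In polynomial time we can find a $j$-clique in $S$ or an independent set of size at least $n/r-b-2rc$.*

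*Proof.* We may assume $n/r-b-2rc>0$. If $S$ has $j$ low vertices, they form a clique. Otherwise delete the low vertices from $S$ and greedily choose $j-2$ pairwise adjacent vertices in what remains. They have at least $n/r-b-r-(j-2)c$ common neighbours in $S$. These common neighbours either span an edge or are independent. ∎

The next proof uses exchanges of the kind introduced for hypergraph matchings by Han [12]; see also [13, Lemma 4.1].

**Lemma 4.2.** *In polynomial time we can find a large independent set or a $K_r$-tiling that misses at most $r^3$ vertices.*

*Proof.* We maintain a partition of $V(H)$ into cliques of order at most $r$, called *parts*, starting with singletons. Let $n_j$ be the number of parts of order $j$. An *improvement* is a change that increases $(n_r,\dots,n_1)$ lexicographically. There can be at most $(n+1)^r$ improvements, and we restart the argument after each one.

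If the parts of order less than $r$ contain $r$ low vertices in total, making these a new part is an improvement. Assume they do not. If $n_j<2r$ for all $j<r$, we have the required tiling. Otherwise let $j<r$ be largest with $n_j\ge2r$. Put $p=r+1$ and choose parts $Q_1,\dots,Q_p$ of order $j$ containing only high vertices.

For a part $T$, let $E_i(T)$ be the set of vertices of $T$ that are not complete to $Q_i$. We may assume the following.

(i) *If $|T|\le j$, then $E_i(T)=T$.* Otherwise moving a vertex from $T$ to $Q_i$ is an improvement.

(ii) *If $|T|=r$ and $E_i(T)\subseteq E\subseteq T$ with $|E|=j$, then $E\subseteq E_{i'}(T)$ for all $i'\ne i$.* Indeed, we can *exchange* the parts $T,Q_i$ for the parts $(T\setminus E)\cup Q_i$ and $E$, without changing the counts. If (ii) fails, we then improve as in (i).

Define
$$x(T)=\sum_{i=1}^p|E_i(T)|-\frac{pj|T|}{r}.$$
Since $Q_i$ consists of high vertices, $\sum_T|E_i(T)|\le j(n/r+c)$. Hence $\sum_Tx(T)\le pjc$. We bound each $x(T)$ from below.

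- If $|T|\le j$, then (i) gives $x(T)=p|T|(r-j)/r\ge1$.
- There are fewer than $2r^2$ parts with $j<|T|<r$, and each has $x(T)\ge-pr$.
- Suppose $|T|=r$ and some $|E_i(T)|<j$. Every vertex of $T$ lies in a set $E$ as in (ii), so $E_{i'}(T)=T$ for all $i'\ne i$. Thus $x(T)\ge r^2-(r+1)(r-1)=1$.
- For any other part of order $r$, the number $x(T)$ is a non-negative integer. If it is zero, then by (ii) all the $E_i(T)$ equal one $j$-set $E(T)$. We call such a part *tight*.

It follows that all but $O(c)$ parts are tight. So the union of the sets $E(T)$ over tight parts has size at least $jn/r-O(c)$. Lemma 4.1 finds a large independent set or a $(j+1)$-clique $K$ in this union.

In the latter case $K$ meets at most $r$ tight parts. Exchange each of them with a different $Q_i$. Now $K$ is covered by parts of order $j$, so making $K$ a part is an improvement. ∎

### 4.2. An absorber of bounded size

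We use the absorbing method of Rödl, Ruciński and Szemerédi [23], with absorbers built from chains as in Lo and Markström [19]. Our absorbing set has bounded size, so it need not absorb every vertex. We compensate by moving the uncovered vertices.

For the rest of this section assume $n\ge C_0c$ with $C_0$ sufficiently large. Otherwise the empty set satisfies Theorem 3.1. An *absorber* for an $r$-set $S$ is a set $D$, disjoint from $S$, such that both $H[D]$ and $H[D\cup S]$ have $K_r$-factors.

**Lemma 4.3.** *Given an $r$-set $S$ and $O(1)$ forbidden vertices, in polynomial time we can find a large independent set or an absorber for $S$ of size $3r^2$ that avoids the forbidden vertices.*

*Proof.* Call two distinct vertices *close* if they satisfy (1). Any two high vertices are close. A low vertex has at least $n/r$ non-neighbours other than itself, and they are all high and close to it. Hence every vertex is close to at least $n/r-1$ high vertices.

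Two close vertices have at least $(r-2)n/r-2c$ common neighbours. Since $r-1\ge2$, Lemma 4.1 finds an $(r-1)$-clique among these that avoids any $O(1)$ given vertices. If any application of that lemma returns an independent set, we stop.

Write $S=\{u_1,\dots,u_r\}$. All vertices chosen below are new and not forbidden. Use Lemma 4.1 to find an $r$-clique $\{v_1,\dots,v_r\}$. For each $i$, choose a sequence
$$u_i=x_{i0},\ x_{i1},\ x_{i2},\ x_{i3}=v_i$$
in which the two middle vertices are high and consecutive vertices are close. For $t=1,2,3$, choose an $(r-1)$-clique $K_{it}$ in the common neighbourhood of $x_{i,t-1}$ and $x_{it}$.

Let $D$ be the union of the $3r$ disjoint cliques $K_{it}\cup\{x_{it}\}$. Then $D\cup S$ is partitioned by the cliques $K_{it}\cup\{x_{i,t-1}\}$ and $\{v_1,\dots,v_r\}$. ∎

**Lemma 4.4.** *Let $t=r^3$. In polynomial time we can find a set $R$ of $O(1)$ vertices, with $|R|$ divisible by $r$, and families $\mathcal R_1,\dots,\mathcal R_t$ of $(r-1)$-cliques in $R$ such that:*

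1. *all the cliques in all the families are pairwise disjoint;*
2. *for each $i$, the set $Y_i$ of vertices outside $R$ that are complete to no member of $\mathcal R_i$ consists of at most $n/(2r)$ high vertices.*

*Proof.* If there are at least $t(r-1)$ low vertices, start each $\mathcal R_i$ with its own set of $r-1$ low vertices. Otherwise put all the low vertices into $R$. In either case no $Y_i$ will contain a low vertex.

Suppose that $O(1)$ vertices have been used, and let $v$ be high. We claim that at least $(n/(3r))^{r-1}$ ordered $(r-1)$-tuples of unused vertices form a clique in $N(v)$. This is clear if $v$ has at least $n/(2r)$ low neighbours. Otherwise choose high vertices one at a time. At each step, $v$ and the vertices already chosen have at least $n/r-(r-1)c$ common neighbours. At least $n/(3r)$ of these are high and unused, which proves the claim.

By averaging, for any set $Y$ of high vertices there is an unused $(r-1)$-clique to which at least $(3r)^{1-r}|Y|$ vertices of $Y$ are complete. We find it by exhaustive search. Apply this repeatedly to the current set $Y_i$, adding the clique to $\mathcal R_i$ and its vertices to $R$. After $O(1)$ steps, $|Y_i|\le n/(2r)$.

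Do this for each $i$. Finally, add fewer than $r$ vertices to $R$ to obtain divisibility. ∎

### 4.3. Proof of Theorem 3.1

We stop whenever a large independent set is found. Take $R$ and $\mathcal R_1,\dots,\mathcal R_t$ from Lemma 4.4. By Lemma 4.3, choose an absorber for every $r$-subset of $R$, so that the absorbers are disjoint from $R$ and from each other.

Let $W$ be the union of $R$ and the absorbers. Then $|W|=O(1)$ and $r$ divides $|W|$. Moreover,
$$H[W\setminus R']\text{ has a }K_r\text{-factor whenever }R'\subseteq R\text{ and }r\text{ divides }|R'|.\tag{2}$$
To see this, partition $R\setminus R'$ into $r$-sets and combine each with its absorber.

Apply Lemma 4.2 to $H-W$, which is $(r,O(c))$-dense. We obtain a tiling $\mathcal K$ of $H-W$ that misses vertices $u_1,\dots,u_\ell$, where $\ell\le t$ and $r\mid\ell$. For each $i$ in turn, we replace $u_i$ by an uncovered vertex $y_i\notin Y_i\cup W$.

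If $u_i$ is low, take $y_i=u_i$. Suppose that $u_i$ is high. Call a vertex $y$ of a clique $T\in\mathcal K$ *replaceable* if $u_i$ is complete to $T\setminus\{y\}$. A clique containing exactly $e$ non-neighbours of $u_i$ has at least $2-e$ replaceable vertices. So the original tiling has at least
$$2|\mathcal K|-\bar d(u_i)\ge n/r-O(c)>n/(2r)+rt$$
replaceable vertices. Choose one, $y_i$, outside $Y_i$ and in a clique that has not yet been altered. Put $u_i$ in its place.

Now each $y_i$ forms an $r$-clique with a member of $\mathcal R_i$. These cliques are disjoint and use $\ell(r-1)$ vertices of $R$, a multiple of $r$. By (2), the rest of $W$ has a $K_r$-factor. This completes a $K_r$-factor of $H$, and every step takes polynomial time. ∎

## 5. The extremal case

In this section we prove Theorem 3.2. The plan is to tile $B\cap U$ by cliques of order $r-q$, and then add one vertex of each $A_i$ to each clique.

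### 5.1. The parity obstruction

When $r-q=2$, we need a substitute for Theorem 3.1 that has a third outcome.

**Lemma 5.1.** *Let $F$ be a $(2,b)$-dense graph on $2h$ vertices, where $h\ge10b$. In polynomial time we can find a perfect matching, find an independent set of size at least $h-b-8$, or establish that $F$ has exactly two components.*

*Proof.* If there is no perfect matching, Edmonds' algorithm [5] finds a set $S$ such that $F-S$ has $p\ge|S|+2$ components. If $p=2$, then $S=\emptyset$ and we are done.

Suppose $p\ge3$, and let $D_1,D_2$ be the two smallest components. Considering one vertex from each gives
$$2h-2b\le2|S|+|D_1|+|D_2|\le2|S|+4h/p.$$
As $p\ge3$, we get $|S|\ge h/3-b\ge h/5$. Then $p\ge h/5$, and the same inequality gives $|S|\ge h-b-10$. Taking one vertex from each component gives the independent set. ∎

### 5.2. Proof of Theorem 3.2

Put $h=|U|/r$, $s=r-q$ and $F=H[B\cap U]$. Then $n/r-b\le h\le n/r$, and $F$ has $sh$ vertices since $U$ is balanced. By (1), any two non-adjacent vertices of $F$ have at most $2h+4b$ non-neighbours in $F$ in total. So $F$ is $(s,2b)$-dense.

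**Claim 5.2.** *In polynomial time we can find a $K_s$-factor of $F$ or an $O(b)$-frame of larger rank.*

*Proof.* This is trivial if $s=1$. Suppose that $s\ge2$ and the frame is unsplit. Apply Theorem 3.1 to $F$ if $s\ge3$, and Lemma 5.1 if $s=2$. If no factor is returned, there are two possibilities.

The first is an independent set in $B$ of size at least $n/r-O(b)$. It contains at most one low vertex of $H$. Discard that vertex and take the rest out of $B$ as a new class $A_{q+1}$. Each of its vertices has $O(b)$ non-neighbours outside it. Hence only $O(b)$ vertices outside $A_{q+1}$ have more than $n/(4r^2)$ non-neighbours in it. Moving these to $X$ gives an $O(b)$-frame of rank $q+1\le r-1$.

The second is that $s=2$ and $F$ has two components $B_1,B_2$. Let $u\in B_1$ and $v\in B_2$. The sets $B_2$ and $B_1$ already account for $2h$ of their non-neighbours. So each has at most $4b$ non-neighbours in its own component. Moving $B\setminus U$ to $X$ gives a split $4b$-frame of rank $r-1>q$.

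Now suppose that the frame is split. Both $B_1\cap U$ and $B_2\cap U$ have even size. If one of these sets has at least $2b$ vertices, then by (F3) it induces a graph of minimum degree at least half its order, and so has a perfect matching.

We therefore find a perfect matching of $F$ unless $0<|B_j\cap U|<2b$ for some $j$. In that case $|B_j|<3b$. Both parts are non-empty, as $2h>3b$, so the rank is $r-1$. Move $B_j$ to $X$ and call the other part $B_2$. This gives a $4b$-frame of rank $r$. ∎

It remains to extend a $K_s$-factor of $F$. For $i=1,\dots,q$, consider the bipartite graph between the $h$ current cliques and the $h$ vertices of $A_i\cap U$, in which a vertex is joined to the cliques to which it is complete.

By (F2), each clique has at most $n/(4r)\le h/2$ non-neighbours in this graph. Each vertex has at most $2b\le h/2$. By Hall's theorem there is a perfect matching, which we use to enlarge every clique by one vertex. After $q$ steps we have a $K_r$-factor of $H[U]$. ∎

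## 6. Disjoint cycles

We now prove Theorems 1.2 and 1.3. Let $G$ be a multigraph and $H$ a simple subgraph, whose vertices we call *terminals*.

### 6.1. Cycles and links

We pack two kinds of *piece*:

- a *light cycle* is a cycle with at most three terminals, and has value $2$;
- a *link* is a path between two distinct terminals that contains no other terminal, and has value $1$.

Families of this kind also appear in the recent preprint [26]. We prove in full the facts that we need.

A cycle with at least four terminals contains two disjoint links. So $k$ disjoint cycles yield disjoint pieces of total value $2k$. The converse holds well below the Corrádi–Hajnal threshold.

**Lemma 6.1.** *Suppose $\sigma_2(H)\ge7k/2$. Given disjoint pieces of total value at least $2k$, we can find $k$ disjoint cycles in polynomial time.*

*Proof.* A *strand* is any path whose ends are distinct terminals. Unless we already have $k$ cycles, we have a disjoint family of $t<k$ cycles and $2(k-t)$ strands. We show how to change any such family so that either $t$ increases, or $t$ is unchanged and fewer terminals lie on the cycles. An increase of $t$ may use up two strands, and surplus strands are discarded. At most $k(|V(G)|+1)$ such steps are needed. All edge counts below refer to $H$.

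Choose two strands $P_1,P_2$. Extend them along edges of $H$ until none of their four ends has an unused neighbour in $H$. If an end has two neighbours on its own strand, or two strands are joined by two edges, then we obtain a new cycle. Assume that neither happens.

The four ends then split into two non-adjacent pairs, so their degrees sum to at least $7k$. Their neighbours on strands contribute at most
$$4+2+2\big(2(k-t)-2\big)=4(k-t)+2$$
to this sum. So they send at least $7t+3(k-t)-2>7t$ edges to the cycles, and some cycle $C$ receives at least eight.

Let $e_i$ be the number of edges from the ends of $P_i$ to $C$, where $e_1\ge e_2$. Each vertex of $C$ receives at most two of the $e_1$ edges.

Suppose first that $e_2\ge3$. As $e_1\ge4$, we can partition $C$ into two paths that each receive at least two edges from $P_1$. One of them receives at least two edges from $P_2$. Combine that path with $P_2$ and the other with $P_1$. This gives two disjoint cycles in place of $C$.

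Otherwise $e_1\ge6$, so $C$ has $\ell\ge3$ terminals. If $\ell=3$, then $e_1=6$ and $e_2=2$. Some terminal $z$ of $C$ receives neither of the $e_2$ edges. There is a cycle on $P_1$ and $z$, and a disjoint cycle within $P_2$ and $C-z$.

Finally, let $\ell\ge4$. Some end $x$ of $P_1$ has three neighbours on $C$. Two of them bound a subpath of $C$ with at most $\lfloor\ell/3\rfloor+1$ terminals. Together with $x$, it forms a cycle with fewer than $\ell$ terminals, which replaces $C$. The rest of $C$ has at least two terminals, so it contains a strand to replace $P_1$. ∎

The next lemma lets us make $H$ dense.

**Lemma 6.2.** *Suppose $|V(H)|>3k$. Form $G^+$ and $H^+$ by adding two new terminals, joined by single edges to each other and to all old terminals. Then $(G,H)$ has disjoint pieces of value at least $2k$ if and only if $(G^+,H^+)$ has disjoint pieces of value at least $2k+2$. Each conversion takes polynomial time.*

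*Proof.* Given pieces in $G$, discard some so that their value is exactly $2k$. If a link remains, then at least two do. Close two links into light cycles using the new terminals. If no link remains, there are $k$ light cycles, so some old terminal is unused. It forms a triangle with the new terminals.

Conversely, delete the new terminals one at a time. If the deleted vertex lies on a link, discard the link. If it lies on a light cycle, then its two neighbours on the cycle are the only other terminals there, so a link remains. Each deletion loses value at most one. ∎

### 6.2. The algorithms

We use the theorem of Lokshtanov, Mouawad, Saurabh and Zehavi [20] that $k$ disjoint cycles can be found, if they exist, in time $2^{O(k\log^2k/\log\log k)}n$. This handles $k<4c$ in both theorems, so assume $k\ge4c$.

Then $\sigma_2(H)\ge7k/2$. By Lemma 6.1, it is equivalent to seek disjoint pieces of value at least $2k$. In both theorems $|V(H)|\ge3k-c$.

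Applying Lemma 6.2 and increasing $k$ by one preserves the inequality $\sigma_2(H)\ge4k-2c$, and reduces $|V(H)|-3k$ by one. After at most $n$ applications we have an equivalent instance with
$$3k-c\le|V(H)|\le3k.$$
Now $H$ is $(3,c)$-dense. Take as tiles the vertex sets of pieces, each with the largest value of a piece that spans it. With $r=3$, $a=2$ and $\tau=2k$, this is an instance of Packing Over a Dense Graph.

*Proof of Theorem 1.2.* Each tile consists of at most three terminals and a subset of $Z$. We can list the tiles and their values in time $2^{O(c)}n^{O(1)}$, using the usual dynamic program for spanning paths and cycles on each candidate set. Apply Theorem 1.4. If it returns a packing, recover the cycles by Lemmas 6.2 and 6.1. ∎

*Proof of the upper bound in Theorem 1.3.* If $|V(H)|<C_3c$, then $k=O(c)$ and we apply [20] to the original instance. Otherwise run Procedure Pack without listing the tiles. Only Step 3 needs a new implementation.

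There are $n^{O(c)}$ choices for $U$. For each balanced choice, we seek disjoint pieces in $G-U$ of value at least $\tau-2|U|/3$. This quantity is $O(c)$, so $O(c)$ pieces suffice.

For this search, subdivide every edge twice, so that the graph is simple. Guess the ends of each link. On each light cycle, guess three vertices that include all its terminals. Delete all other terminals. It remains to find $O(c)$ internally disjoint paths with prescribed ends, whose interiors avoid the guessed vertices. By the disjoint paths theorem of Robertson and Seymour [22], this takes time $f(c)n^{O(1)}$ for each of the $n^{O(c)}$ guesses. ∎

### 6.3. Hardness

*Proof of the lower bound in Theorem 1.3.* We reduce from the W[1]-hard problem of finding a $p$-clique in a graph $F$ on $\{0,\dots,m-1\}$. We may assume $m\ge p\ge4$. Put
$$q=p-1,\qquad L=mp,\qquad g=pq,\qquad e=\binom p2.$$

**Construction.** For each $i\in[p]$, take a cycle $O_i$ whose vertices are numbered by $\mathbb Z_{qL}$. List $[p]\setminus\{i\}$ as $j_0,\dots,j_{q-1}$. For $v\in V(F)$, let $x(i,j_t,v)$ be the vertex of $O_i$ in position $tL+vp$. We call it *marked*, with *label* $v$.

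Add an independent set $Y$ consisting of the following vertices:

- for each arc of $L-1$ vertices of each $O_i$, a *guard* adjacent to the two ends of the arc;
- for each $i<j$ and each ordered pair $(u,v)$ with $uv\in E(F)$, two *checkers*, both adjacent to $x(i,j,u)$ and $x(j,i,v)$.

Add an independent set $A$ of size $|Y|$ and a clique $K$ of size $|Y|+g+2e$. Join $A$, $Y$ and $K$ completely to one another. This defines $G$.

Let $H=G[A\cup Y\cup K]$, $B=Y\cup K$ and $k=|Y|+g+e$. Then
$$\delta(H)=|B|=2k-g,\qquad |V(H)|=3k-2g-e.$$
So the hypotheses hold with $c=2g+e=O(p^2)$.

**From a clique to cycles.** Let $v_1,\dots,v_p$ form a clique in $F$. Deleting the $q$ vertices $x(i,j,v_i)$ from $O_i$ leaves $q$ arcs of $L-1$ vertices. With their guards, these arcs give $g$ cycles in all.

For each $i<j$, the vertices $x(i,j,v_i)$ and $x(j,i,v_j)$ form a $4$-cycle with their two checkers. The remaining $2|Y|$ vertices of $B$ have a perfect matching, since at least half of them lie in $K$. With $A$, this matching gives $|Y|$ triangles. We have found $k$ disjoint cycles.

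**From cycles to a clique.** Given $k$ disjoint cycles, we have
$$\sum_C\big(2-|V(C)\cap B|\big)\ge2k-|B|=pq.\tag{3}$$
A cycle with at most one vertex in $B$ avoids $A$. It is therefore either some $O_i$, or a guard together with an arc of $L-1$ or $(q-1)L+3$ vertices.

At most $q$ such arcs fit disjointly in $O_i$, and $q>2$. So the positive terms of (3) coming from $O_i$ sum to at most $q$. Equality requires $q$ guard cycles, all using short arcs. Hence (3) forces this for every $i$, and forces every other cycle to have exactly two vertices in $B$. Call the $q$ vertices of $O_i$ outside these arcs *free*.

We claim that all marked free vertices of $O_i$ have the same label. Walk along $O_i$ from one of them to another. Suppose we pass $s$ of the arcs and $t$ free vertices, counting the last vertex but not the first. The distance travelled is $sL+(t-s)$, and it is divisible by $p$. Since $p\mid L$ and $|t-s|<p$, we get $t=s$. The distance is thus a multiple of $L$, which proves the claim.

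There are $|A|+e$ other cycles, so at least $e$ of them avoid $A$. Each of these consists of free vertices and two vertices of $B$. Both vertices of $B$ have a free neighbour on the cycle, so both lie in $Y$. As $Y$ is independent, each has two free neighbours.

A guard cannot have two free neighbours. The $L-3$ vertices between them are too few to contain one of the arcs, and too many to be all free. So each of the $e$ cycles contains a checker and its two marked neighbours.

By the claim, at most one vertex $x(i,j,\cdot)$ is free for each $i\ne j$. The $e$ disjoint cycles therefore correspond to distinct pairs $\{i,j\}$, and hence to all pairs. Their checkers show that the labels selected on $O_1,\dots,O_p$ are pairwise adjacent in $F$. ∎

## 7. Concluding remarks

The single-exponential bounds in Theorems 1.1 and 1.2 are optimal under the Exponential Time Hypothesis. This follows by padding, as in Kühn and Osthus [18]. Given a graph $F$ on $rh$ vertices, add $t$ isolated vertices and then $(r-1)t$ universal vertices. The resulting $n$-vertex graph has minimum degree at least $(1-1/r)n-(r-1)h$. It has a $K_r$-factor if and only if $F$ does.

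Under the hypothesis, a triangle factor of $F$ cannot be detected in time $2^{o(h)}$ [24]. Joining $r-3$ independent sets of size $h$ extends this to $K_r$-factors. For $r=3$, a factor of the padded graph is the same as $h+t$ disjoint cycles, and $t=7h$ gives $k=4c$.

When $k<4c$, the problem in Theorem 1.2 contains unrestricted cycle packing in simple graphs: take $c=2k$. Conversely, we use an algorithm for the unrestricted problem only when $k<4c$, so any improvement of [20] carries over.

Theorem 1.2 assumes $n\ge3k$. A multigraph can have $k$ disjoint cycles on fewer vertices, and [16] covers that range when $\sigma_2\ge4k-3$. Such a packing may need many loops and double edges, so our reduction to $O(c)$ special tiles does not apply.

**Problem 7.1.** Is cycle packing fixed-parameter tractable in $c$ for multigraphs of every order whose underlying simple graph has $\sigma_2\ge4k-2c$?

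## References

1. N. Alon, R. Yuster and U. Zwick, Color-coding, *J. ACM* 42 (1995).
2. Y. Cheng, Z. Li, W. Sun and G. Wang, A step toward Chen–Lih–Wu conjecture, arXiv:2511.03957.
3. K. Corrádi and A. Hajnal, On the maximal number of independent circuits in a graph, *Acta Math. Acad. Sci. Hungar.* 14 (1963).
4. G. A. Dirac, Some results concerning the structure of graphs, *Canad. Math. Bull.* 6 (1963).
5. J. Edmonds, Paths, trees, and flowers, *Canad. J. Math.* 17 (1965).
6. F. Eisenbrand and R. Weismantel, Proximity results and faster algorithms for integer programming using the Steinitz lemma, *ACM Trans. Algorithms* 16 (2020).
7. H. Enomoto, On the existence of disjoint cycles in a graph, *Combinatorica* 18 (1998).
8. F. V. Fomin, P. A. Golovach, D. Sagunov and K. Simonov, Algorithmic extensions of Dirac's theorem, *SODA* 2022.
9. L. Gan, J. Han and J. Hu, A parameterized algorithm for $K_r$-factors in graphs of high minimum degree, arXiv:2307.08056.
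10. V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, *Funct. Anal. Appl.* 14 (1980).
11. A. Hajnal and E. Szemerédi, Proof of a conjecture of P. Erdős, *Combinatorial Theory and its Applications II*, North-Holland, 1970.
12. J. Han, Near perfect matchings in $k$-uniform hypergraphs, *Combin. Probab. Comput.* 24 (2015).
13. J. Han and P. Keevash, Finding matchings in dense hypergraphs, arXiv preprint, 2022.
14. B. M. P. Jansen, L. Kozma and J. Nederlof, Hamiltonicity below Dirac's condition, *WG* 2019.
15. H. A. Kierstead and A. V. Kostochka, An Ore-type theorem on equitable coloring, *J. Combin. Theory Ser. B* 98 (2008).
16. H. A. Kierstead, A. V. Kostochka, T. Molla and D. Yager, An algorithmic answer to the Ore-type version of Dirac's question on disjoint cycles, *Optimization Problems in Graph Theory*, Springer, 2018.
17. H. A. Kierstead, A. V. Kostochka and E. C. Yeager, On the Corrádi–Hajnal theorem and a question of Dirac, *J. Combin. Theory Ser. B* 122 (2017).
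18. D. Kühn and D. Osthus, Critical chromatic number and the complexity of perfect packings in graphs, *SODA* 2006.
19. A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
20. D. Lokshtanov, A. E. Mouawad, S. Saurabh and M. Zehavi, Packing cycles faster than Erdős–Pósa, arXiv:1707.01037.
21. M. Naor, L. J. Schulman and A. Srinivasan, Splitters and near-optimal derandomization, *FOCS* 1995.
22. N. Robertson and P. D. Seymour, Graph minors XIII. The disjoint paths problem, *J. Combin. Theory Ser. B* 63 (1995).
23. V. Rödl, A. Ruciński and E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009).
24. J. M. M. van Rooij, M. E. van Kooten Niekerk and H. L. Bodlaender, Partition into triangles on bounded degree graphs, *Theory Comput. Syst.* 52 (2013).
25. H. Wang, On the maximum number of independent cycles in a graph, *Discrete Math.* 205 (1999).
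26. *Disjoint cycles in graphs with many vertices of large degree*, preprint, arXiv:2612.43816.
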